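\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{A Short Proof of the Pointwise Bounds and Blow-up Theorems\\
for Nonlinear Polyharmonic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m\ge3$ be odd and let $n\ge 2m$. Taliaferro answered the following
question for nonlinearities of power and of exponential type.
\medskip

\noindent{\bf Question.} How fast can a nonnegative solution of
\[
0\le-\Delta^m u\le f(u)\quad\text{in}\quad B_2(0)\setminus\{0\}\subset\R^n
\]
grow as $x\to0$?
\medskip

\noindent We give one short proof of all his bounds and of their optimality.
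It needs neither a representation formula at the singularity nor an
iteration. For every nondecreasing $f$, it gives a necessary and sufficient
condition for a function to be a pointwise a priori bound.
\medskip

\noindent{\it Keywords}: Polyharmonic inequality; Isolated singularity;
A priori bound; Blow-up.
\smallskip

\noindent{\it 2020 Mathematics Subject Classification}: 35B44, 35B45, 35J30,
35R45.
\end{abstract}

\section{Introduction}\label{s1}

This paper concerns the following question, studied by Taliaferro in
\cite{T}. Solutions are always of class $C^{2m}$, and $B_r=B_r(0)\subset\R^n$.
\medskip

\noindent{\bf Question 1.} Let $f\colon[0,\infty)\to[0,\infty)$ be continuous.
Do the nonnegative solutions of
\begin{equation}\label{origin}
0\le-\Delta^m u\le f(u)\quad\text{in}\quad B_2\setminus\{0\}
\end{equation}
obey a common bound $u(x)=O(\varphi(|x|))$ as $x\to0$? If so, how small can
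$\varphi$ be?
\medskip

The case in which $m$ is even or $2m>n$ is treated in \cite{GMT}, and the case
$m=1$ in \cite{T1,T2}. The theorems proved in \cite{T} concern the remaining
case, which we assume throughout:
\[
m\ge3\ \text{is odd}\quad\text{and}\quad 2m\le n.
\]

\begin{rem}\label{r1}
The harmonic function $|x|^{2-n}$ solves \eqref{origin} for every $f$. So the
bound $O(|x|^{2-n})$ can never be improved, and it suffices to consider
$\varphi(r)\ge r^{2-n}$.
\end{rem}

There is a companion question in exterior domains.
\medskip

\noindent{\bf Question 2.} Do the nonnegative solutions of
\begin{equation}\label{exterior}
0\le-\Delta^m v\le f(v)\quad\text{in}\quad\R^n\setminus B_{1/2}
\end{equation}
obey a common bound $v(y)=O(\varphi(|y|))$ as $|y|\to\infty$? If so, how small
can $\varphi$ be?
\medskip

The two are linked by the Kelvin transform \cite[p.~221]{WX}: with
$x=y/|y|^2$,
\begin{equation}\label{kelvin}
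v(y)=|x|^{n-2m}u(x)\quad\text{implies}\quad
\Delta^m v(y)=|x|^{n+2m}\Delta^m u(x).
\end{equation}

The proofs in \cite{T} start from a representation formula at the singularity,
established in \cite{GMT}. Power nonlinearities are then handled by an $L^p$
iteration on shrinking balls, and exponential ones by a separate argument with
Jensen's inequality and a rearrangement of mass. Each optimality theorem needs
its own choice of parameters in a construction of examples. Iteration is also
used for related second order problems in \cite{GTV,DM}. See \cite{MZ} for the
$p$-Laplacian and the monograph \cite{GT} for the subject as a whole.

Our approach is to bound the density $g=-\Delta^m u$ first. After rescaling a
ball near the singularity to unit size, $g$ has small integral. We look at a
point where a weighted version of $g$ is largest. If $g$ were too large there,
splitting one integral would show that $u$ is too small at that point for the
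differential inequality to hold. The same splitting then turns the bound for
$g$ into a bound for $u$. The hypothesis this requires is exactly the negation
of the hypothesis needed to construct examples. We thus obtain a single
criterion, Theorem \ref{crit}, from which the individual theorems follow by
computing exponents.

The tools have the following sources. The weighted maximum is the device of
Heinz and Schoen from $\ep$-regularity theory; see \cite{W} and the related
doubling lemma in \cite{PQS}. That small mass gives boundedness under
exponential growth goes back to Brezis and Merle \cite{BM}. The splitting is
Hedberg's \cite{H}, and inequalities of his type were applied to isolated
singularities of second order systems in \cite{GTV}. Lemma \ref{mass} is
contained in \cite[Lemma 2.4]{GMT}, and Lemma \ref{spikes} is a rescaled
version of Taliaferro's construction \cite[Lemma 4.4]{T}. We prove both.
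Apart from \eqref{kelvin}, we take for granted only the fundamental solution
of $\Delta^m$ and the fact that a distribution $u$ is smooth wherever
$\Delta^m u$ is smooth. Results in \cite{T} are numbered as in its arXiv
version.

\section{Results for Question 1}\label{s2}

Our examples are positive $C^\infty$ solutions of
\begin{equation}\label{global}
0\le-\Delta^m u\le f(u)\quad\text{in}\quad\R^n\setminus\{0\}.
\end{equation}
We call a bound $o(\varphi(|x|))$ \emph{sharp for $f$} if, for every positive
function $\psi$ with $\psi(r)\to0$ as $r\to0^+$, some such solution is not
$O(\psi(|x|)\varphi(|x|))$ as $x\to0$. We say that $f$ \emph{permits arbitrary
blow-up} if, for every $\varphi\colon(0,1)\to(0,\infty)$, some such solution is
not $O(\varphi(|x|))$ as $x\to0$.

The next two theorems together are the main result of \cite{T}, namely its
Theorems 2.4--2.11. In both, $f\colon[0,\infty)\to[0,\infty)$ is continuous and
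$u$ is any nonnegative solution of \eqref{origin}. Conditions on $f(t)$ refer
to $t\to\infty$, and estimates for $u(x)$ to $x\to0$.

\begin{thm}\label{sub}
Suppose $2m<n$.
\begin{itemize}
\item[\rm(a)] If $f(t)=O(t^\lambda)$ with
$0\le\lambda\le\frac{n+2m-2}{n-2}$, then $u(x)=O(|x|^{2-n})$.
\item[\rm(b)] If $f(t)=O(t^\lambda)$ with
$\frac{n+2m-2}{n-2}<\lambda<\frac n{n-2m}$, then
\[
u(x)=o(|x|^{-a}),\qquad a=\frac{4m(m-1)}{n-\lambda(n-2m)}.
\]
This bound is sharp for $t^\lambda$.
\item[\rm(c)] If $\lambda\ge\frac n{n-2m}$, then $t^\lambda$ permits arbitrary
blow-up.
\end{itemize}
\end{thm}

\begin{thm}\label{conf}
Suppose $2m=n$.
\begin{itemize}
\item[\rm(a)] If $f(t)=O(t^\lambda)$ with $0\le\lambda\le\frac{2n-2}{n-2}$,
then $u(x)=O(|x|^{2-n})$.
\item[\rm(b)] If $f(t)=O(t^\lambda)$ with $\lambda>\frac{2n-2}{n-2}$, then
$u(x)=o\big(|x|^{2-n}\log\frac5{|x|}\big)$. This bound is sharp for
$t^\lambda$.
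\item[\rm(c)] If $\log(1+f(t))=O(t^\lambda)$ with $0<\lambda<1$, then
$u(x)=o\big(|x|^{-\frac{n-2}{1-\lambda}}\big)$. This bound is sharp for
$e^{t^\lambda}$.
\item[\rm(d)] If $\lambda\ge1$, then $e^{t^\lambda}$ permits arbitrary blow-up.
\end{itemize}
\end{thm}

We deduce both theorems from the following criterion. Define $E$ and its
inverse $L$ by
\[
E(t)=t^{\frac n{n-2m}},\quad L(t)=t^{\frac{n-2m}n}\quad\text{if }2m<n;
\qquad E(t)=e^t,\quad L(t)=\log t\quad\text{if }2m=n.
\]

\begin{thm}\label{crit}
Let $f\colon[0,\infty)\to[0,\infty)$ be nondecreasing, and let
$\varphi(r)\ge r^{2-n}$ for $0<r<1$. Consider the condition that, for some
$K\ge1$,
\begin{equation}\label{C}
r^{n+2m-2}f(s)\le E(Kr^{n-2}s)\quad\text{whenever}\quad
0<r<1/K\ \text{ and }\ s\ge K\varphi(r).
\end{equation}
\begin{itemize}
\item[\rm(i)] If the condition holds, every nonnegative solution of
\eqref{origin} satisfies
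\[
u(x)=O(|x|^{2-n})+o(\varphi(|x|))\quad\text{as}\quad x\to0.
\]
\item[\rm(ii)] If it fails, some positive $C^\infty$ solution of
\eqref{global} is not $O(\varphi(|x|))$ as $x\to0$.
\end{itemize}
\end{thm}

The more general estimates of \cite{T}, in which the right side also depends
on $x$ and on derivatives of $u$, come from the same argument. See Theorem
\ref{deriv} and Remark \ref{r5}.

\section{Results for Question 2}\label{s3}

Sharpness at infinity is defined as in Section \ref{s2}, with all limits taken
at infinity. The next theorem contains \cite[Theorems 3.2--3.5]{T}. The
sharpness of (b) and (c) is asserted there with the proof omitted.

\begin{thm}\label{inf}
Let $f\colon[0,\infty)\to[0,\infty)$ be continuous and let $v$ be a nonnegative
solution of \eqref{exterior}. The following hold as $|y|\to\infty$.
\begin{itemize}
\item[\rm(a)] If $2m<n$ and $f(t)=O(t^\lambda)$ with
$0<\lambda<\frac n{n-2m}$, then $v(y)=o(|y|^a)$, where
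$a=\frac{2m(n-2)}{n-\lambda(n-2m)}$.
\item[\rm(b)] If $2m=n$ and $f(t)=O(t^\lambda)$ with $\lambda>0$, then
$v(y)=o(|y|^{n-2}\log(5|y|))$.
\item[\rm(c)] If $2m=n$ and $\log(1+f(t))=O(t^\lambda)$ with $0<\lambda<1$,
then $v(y)=o\big(|y|^{\frac{n-2}{1-\lambda}}\big)$.
\end{itemize}
These bounds are sharp for $t^\lambda$, $t^\lambda$ and $e^{t^\lambda}$,
respectively.
\end{thm}

This too follows from a criterion.

\begin{thm}\label{critinf}
Let $f\colon[0,\infty)\to[0,\infty)$ be nondecreasing, and let
$\varphi(R)\ge R^{2m-2}$ for $R>1$. Consider the condition that, for some
$K\ge1$,
\begin{equation}\label{Cinf}
R^2f(s)\le E(KR^{2-2m}s)\quad\text{whenever}\quad
R>K\ \text{ and }\ s\ge K\varphi(R).
\end{equation}
\begin{itemize}
\item[\rm(i)] If the condition holds, every nonnegative solution of
\eqref{exterior} satisfies
\[
v(y)=O(|y|^{2m-2})+o(\varphi(|y|))\quad\text{as}\quad |y|\to\infty.
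\]
\item[\rm(ii)] If it fails, some positive $C^\infty$ solution of
\eqref{global} is not $O(\varphi(|y|))$ as $|y|\to\infty$.
\end{itemize}
\end{thm}

\section{Preliminary results}\label{s4}

The letter $C$ denotes positive constants, not always the same. Fix
$\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. Since
$m$ is odd, $-\Delta^m=(-\Delta)^m$. Hence $-\Delta^m\Phi=\delta$, where
\[
\Phi(x)=c_{m,n}|x|^{2m-n}\quad\text{if }2m<n,\qquad
\Phi(x)=c_{m,n}\log\frac5{|x|}\quad\text{if }2m=n,
\]
and $c_{m,n}>0$. For $0\le k<2m$ put $\sigma_k=n-2m+k\in[0,n-1]$ and
\[
E_k(t)=t^{n/\sigma_k},\quad L_k(t)=t^{\sigma_k/n}\quad\text{if }\sigma_k>0;
\qquad E_k(t)=e^t,\quad L_k(t)=\log t\quad\text{if }\sigma_k=0.
\]
Thus $E_0=E$ and $L_0=L$. Only $k=0$ is needed for the theorems of Sections
\ref{s2} and \ref{s3}.

\begin{lem}\label{mass}
If $u\ge0$ and $-\Delta^m u\ge0$ in $B_2\setminus\{0\}$, then
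\[
\int_{B_r}u\,dx\le Cr^2\quad\text{for }0<r\le1,
\qquad\text{and}\qquad
\int_{B_1}|x|^{2m-2}(-\Delta^m u)\,dx<\infty.
\]
\end{lem}

\begin{proof}
For the first estimate we argue as in \cite[Proposition 5.1]{T}. If a radial
function $w$ satisfies $\Delta w\le Cr^{2-n}$ for $0<r\le1$, then
$(r^{n-1}w')'\le Cr$. Integrating over $[r,1]$ gives $-w'\le Cr^{1-n}$, and
integrating again gives $w\le Cr^{2-n}$. The spherical mean $\bar u$ of $u$
satisfies $\Delta^m\bar u\le0$, so this applies in turn to
$w=\Delta^{m-1}\bar u,\dots,\Delta\bar u,\bar u$. Thus $\bar u\le Cr^{2-n}$,
and the first estimate follows.

The function $\zeta(x)=|x|^{2m-2}\chi(x)$ is smooth. For $0<r<1/2$,
\[
\zeta_r(x):=\zeta(x)-r^{2m-2}\zeta(x/r)=|x|^{2m-2}\big(\chi(x)-\chi(x/r)\big)
\]
is nonnegative and has compact support in $B_1\setminus\{0\}$. Hence
\[
\int(-\Delta^m u)\zeta_r=-\int u\,\Delta^m\zeta_r
\le C\int_{B_1}u+Cr^{-2}\int_{B_r}u\le C.
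\]
Let $r\to0$ and use Fatou's lemma.
\end{proof}

\begin{lem}\label{split}
Let $w\in C^{2m}(\overline{B_1(z)})$ and $g=-\Delta^m w\ge0$. Suppose that
$0<\ep\le1\le t$, that $\int_{B_1(z)}g\le\ep$, and that $g\le t$ in the ball
with center $z$ and radius $t^{-1/n}$. Then, with $C=C(m,n)$,
\[
|D^kw(z)|\le C\Big(1+\int_{B_1(z)}|w|+\ep^{1/n}L_k(t)\Big)
\quad\text{for}\quad 0\le k<2m.
\]
\end{lem}

\begin{proof}
Take $z=0$. We have $-\Delta^m(\chi\Phi)=\delta-\omega$ with
$\omega\in C_c^\infty(B_1)$, so $w=\omega*w+(\chi\Phi)*g$ near $0$. The
derivatives of $\chi\Phi$ of order $k<2m$ are integrable, and therefore
\[
|D^kw(0)|\le C\int_{B_1}|w|+\int_{B_1}|D^k(\chi\Phi)(-x)|\,g(x)\,dx.
\]
If $\sigma:=\sigma_k>0$, the kernel is at most $C|x|^{-\sigma}$. Splitting at
the radius $\rho=(\ep/t)^{1/n}$ gives
\[
\int_{B_1}|x|^{-\sigma}g\le Ct\rho^{n-\sigma}+\ep\rho^{-\sigma}
\le C\ep^{1-\sigma/n}t^{\sigma/n}\le C\ep^{1/n}L_k(t).
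\]
If $\sigma=0$, the kernel is at most $C\log(5/|x|)$. With $\rho=t^{-1/n}$ we
get
\[
\int_{B_1}\Big(\log\frac5{|x|}\Big)g
\le t\int_{B_\rho}\log\frac\rho{|x|}\,dx+\ep\log\frac5\rho
\le C+\ep\log t.\qedhere
\]
\end{proof}

The last lemma supplies all the examples. The Taylor correction in its kernel
is the one used in \cite{GMT,T}; in \cite{GMT} the idea is credited to
Futamura, Kishi and Mizuta.

\begin{lem}\label{spikes}
Let $e$ be a unit vector, and let $r_j,t_j,h_j$ be positive numbers with
$r_j\to0$, $t_j\to\infty$ and $h_j=o(L(t_j))$. After passing to a subsequence,
there are a positive function $u\in C^\infty(\R^n\setminus\{0\})$ and balls
$\Omega_j$, with center $r_je$ and radius at most $r_j/2$, such that
$\Delta^m u=0$ outside $\bigcup_j\Omega_j$ and
\[
0\le r_j^{n+2m-2}(-\Delta^m u)\le t_j,\qquad r_j^{n-2}u\ge h_j
\qquad\text{in }\Omega_j.
\]
\end{lem}

\begin{proof}
For $|y|\le3/2$ and $x\ne0,y$ put
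\[
P(x,y)=\Phi(x-y)-\sum_{|\alpha|\le2m-3}\frac{(-y)^\alpha}{\alpha!}
D^\alpha\Phi(x)+C_0|x|^{2-n}.
\]
For $|x|\le3$ the sum is bounded in absolute value by $C|x|^{2-n}$. For
$|x|\ge3$ it differs from $\Phi(x-y)$ by at most $C|x|^{2-n}$, by Taylor's
theorem and the estimate $|D^{2m-2}\Phi(x)|\le C|x|^{2-n}$. So we can fix $C_0$
such that
\begin{equation}\label{P}
P(x,y)\ge\Phi(x-y)>0\ \text{ if }|x|\le3,\qquad
0<P(x,y)\le2C_0|x|^{2-n}\ \text{ if }|x|\ge3.
\end{equation}
We may assume $\rho_j:=t_j^{-1/n}\le1/2$. Let
\[
\chi_j(y)=t_j\,\chi\Big(\frac{y-e}{\rho_j}\Big),\qquad
w_j(x)=\int P(x,y)\chi_j(y)\,dy.
\]
In $\R^n\setminus\{0\}$ the function $w_j$ is smooth and positive, and
$-\Delta^m w_j=\chi_j$. Since $\int\chi_j=\int\chi$, \eqref{P} gives
\[
w_j\ge\Phi(2\rho_je)\int\chi\ge cL(t_j)\quad\text{in }B_{\rho_j}(e),
\]
with $c>0$ independent of $j$. The numbers $\ep_j=h_j/(cL(t_j))$ tend to $0$.
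Pass to a subsequence with $\sum\ep_j\le1$ and $r_{j+1}\le r_j/4$, and set
\[
u(x)=\sum_j\ep_jr_j^{2-n}w_j(x/r_j),\qquad \Omega_j=B_{r_j\rho_j}(r_je).
\]
By \eqref{P}, the $j$th term is at most $C\ep_j|x|^{2-n}$ for $|x|\ge3r_j$.
So the series converges locally uniformly in $\R^n\setminus\{0\}$, and there
\[
-\Delta^m u=\sum_j\ep_jr_j^{2-n-2m}\chi_j(x/r_j)
\]
in the sense of distributions. This sum is locally finite, so $u$ is smooth.
Its terms are supported in the disjoint balls $\Omega_j$, which gives the
assertions about $\Delta^m u$. Finally,
$r_j^{n-2}u\ge\ep_jcL(t_j)=h_j$ in $\Omega_j$.
\end{proof}

\section{Proofs for a singularity at the origin}\label{s5}

All our upper bounds come from the following theorem. We write
$A_r=\{x: r/2\le|x|\le3r/2\}$.

\begin{thm}\label{key}
Let $u\ge0$ and $-\Delta^m u\ge0$ in $B_2\setminus\{0\}$, and let
$T\colon(0,1)\to[1,\infty)$ be any function. Suppose there is $K>0$ such that,
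for all small $r$,
\begin{equation}\label{hyp}
r^{n+2m-2}(-\Delta^m u)\le KT(r)+K\sum_{k=0}^{2m-1}
E_k\big(Kr^{n-2+k}|D^ku|\big)\quad\text{in }A_r.
\end{equation}
Then, for $0\le k<2m$,
\begin{equation}\label{concl}
|x|^{n-2+k}|D^ku(x)|=O(1)+o\big(L_k(T(|x|))\big)\quad\text{as}\quad x\to0.
\end{equation}
\end{thm}

\begin{proof}
For small $x\ne0$ put $r=|x|$, $T=T(r)$, and
\[
w(\xi)=r^{n-2}u(x+r\xi/6),\qquad g=-\Delta^m w\qquad\text{for }|\xi|\le3.
\]
The constants below do not depend on $x$. The points $x+r\xi/6$ lie in $A_r$,
so Lemma \ref{mass} gives
\begin{equation}\label{small}
\int_{B_3}w\le Cr^{-2}\int_{A_r}u\le C,\qquad
\int_{B_3}g\le Cr^{2m-2}\int_{A_r}(-\Delta^m u)\to0\quad\text{as }x\to0.
\end{equation}
By \eqref{hyp},
\begin{equation}\label{scaled}
0\le g\le CT+C\sum_kE_k(C|D^kw|)\quad\text{in }B_3.
\end{equation}
We claim that
\[
M:=\max_{|\xi|\le2}\,(2-|\xi|)^ng(\xi)=O(T)\quad\text{as}\quad x\to0.
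\]
If not, then $M/T\to\infty$ and $M\ge1$ along some sequence $x\to0$. Let $z$ be
a point where the maximum is attained, and put
\[
d=2-|z|>0,\qquad t=2^ng(z)=(2/d)^nM.
\]
Since $t\ge M$, we have $t\to\infty$ and $T=o(t)$. In $B_{d/2}(z)$ we have
$2-|\xi|\ge d/2$, and hence $g\le t$. Also $t^{-1/n}\le d/2$, because $M\ge1$.
Thus Lemma \ref{split} applies at $z$, and by \eqref{small} it gives
\[
|D^kw(z)|\le C+o(L_k(t))=o(L_k(t)).
\]
It follows that $E_k(C|D^kw(z)|)=o(t)$ for each $k$; when $\sigma_k=0$ this
quantity is in fact $t^{o(1)}$. Now \eqref{scaled} at $z$ says
$2^{-n}t=o(t)$. This contradiction proves the claim.

Hence $g\le M\le CT$ in $B_1$ for small $x$, where we may take $C\ge1$. Lemma
\ref{split}, now with $z=0$ and $t=CT$, yields
$|D^kw(0)|\le C+o(1)L_k(CT)$. Since $L_k(CT)=O(1+L_k(T))$, this is
\eqref{concl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
(i) Let $r$ be small. At each point of $A_r$ use \eqref{C} with
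$s=\max\{u,K\varphi(r)\}$. Since $-\Delta^m u\le f(s)$, we get
\[
r^{n+2m-2}(-\Delta^m u)\le E\big(K^2r^{n-2}\varphi(r)\big)+E(Kr^{n-2}u).
\]
Apply Theorem \ref{key} with $T(r)=E(K^2r^{n-2}\varphi(r))\ge1$.

(ii) Since \eqref{C} fails for $K=j$, there are $r_j<1/j$ and
$s_j\ge j\varphi(r_j)$ such that
\[
t_j:=r_j^{n+2m-2}f(s_j)>E(jh_j),\qquad\text{where}\quad
h_j:=r_j^{n-2}s_j\ge j.
\]
Thus $t_j\to\infty$ and $h_j\le L(t_j)/j$. The function $u$ of Lemma
\ref{spikes} satisfies $u\ge s_j$ and $0\le-\Delta^m u\le f(s_j)\le f(u)$ in
$\Omega_j$, and $\Delta^m u=0$ elsewhere. So it solves \eqref{global}, and
$u(r_je)/\varphi(r_j)\to\infty$ along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sub} and \ref{conf}]
For the upper bounds we may replace $f$ by a majorant of the form
$c\max\{1,t\}^\lambda$ or $\exp(c\max\{1,t\}^\lambda)$, with $c>0$. So in every
case $f$ is nondecreasing and equals $ct^\lambda$ or $e^{ct^\lambda}$ for
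$t\ge1$. Substituting $s=r^{2-n}h$ turns \eqref{C} into
\[
Q(r,h):=\frac{L\big(r^{n+2m-2}f(r^{2-n}h)\big)}h\le K
\quad\text{whenever}\quad r<1/K\ \text{ and }\ h\ge Kr^{n-2}\varphi(r).
\]
Put $\beta=\lambda(n-2)-(n+2m-2)$ and, if $2m<n$, put $p=n/(n-2m)$. As $r\to0$
we have, uniformly for $h\ge1$,
\begin{equation}\label{Q}
Q(r,h)=\begin{cases}
(c\,r^{-\beta}h^{\lambda-p})^{1/p}
 &\text{for $ct^\lambda$ and $2m<n$},\\[2pt]
\beta h^{-1}\log(5/r)+O(1)
 &\text{for $ct^\lambda$ and $2m=n$},\\[2pt]
(c+o(1))\,r^{-\lambda(n-2)}h^{\lambda-1}
 &\text{for $e^{ct^\lambda}$ and $2m=n$}.
\end{cases}
\end{equation}
When $2m<n$ we also have
\begin{equation}\label{id}
\beta+(n-2)(p-\lambda)=\frac{4m(m-1)}{n-2m}>0.
\end{equation}

\noindent{\bf Case 1.} In part (a) of either theorem $\beta\le0$, and if $2m<n$
then $\lambda<p$ by \eqref{id}. So $Q$ is bounded above for small $r$ and
$h\ge1$, and Theorem \ref{crit}(i) applies with $\varphi(r)=r^{2-n}$.
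\medskip

\noindent{\bf Case 2.} In Theorems \ref{sub}(b), \ref{conf}(b) and
\ref{conf}(c) let, respectively,
\[
H(r)=r^{-\frac\beta{p-\lambda}},\qquad H(r)=\log\frac5r,\qquad
H(r)=r^{-\frac{\lambda(n-2)}{1-\lambda}}.
\]
Then $H\ge1$ and $H(r)\to\infty$ as $r\to0$. Each line of \eqref{Q} has the
form
\[
Q(r,h)=(c'+o(1))\big(H(r)/h\big)^\theta+O(1)\qquad\text{with }c',\theta>0.
\]
Hence \eqref{C} holds for $\varphi=r^{2-n}H$ and large $K$, and
$u(x)=o(|x|^{2-n}H(|x|))$. These are the stated bounds; for the first one,
$n-2+\beta/(p-\lambda)=a$ by \eqref{id}.

If $\psi(r)\to0$, take $\varphi=r^{2-n}\max\{1,\psi H\}$ instead. For any fixed
$K$, the value $h=Kr^{n-2}\varphi(r)$ is $o(H(r))$, so $Q(r,h)\to\infty$. Thus
\eqref{C} fails, and Theorem \ref{crit}(ii) proves sharpness.
\medskip

\noindent{\bf Case 3.} In Theorem \ref{sub}(c) we have $\lambda\ge p$, so
$\beta>0$ by \eqref{id}. In Theorem \ref{conf}(d) we have $\lambda\ge1$. In
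both, \eqref{Q} shows that $Q(r,h)\to\infty$ as $r\to0$, uniformly for $h\ge1$.
Given any $\varphi$, apply Theorem \ref{crit}(ii) to
$\max\{\varphi(r),r^{2-n}\}$.
\end{proof}

This completes the proof of the main result. We now recover the extensions
given in \cite{T}. The next theorem contains \cite[Theorems 5.1 and 5.2]{T}.
When $b>0$ it gives their little-$o$ conclusions under their big-$O$
hypotheses.

\begin{thm}\label{deriv}
Suppose that, in $B_2\setminus\{0\}$, the function $|x|^{n-2}u$ is bounded
below and
\[
0\le-\Delta^m u\le K\sum_{k=0}^{2m-1}|x|^{-\alpha_k}
\big(|D^ku|+g_k(x)\big)^{\lambda_k},
\]
where $\alpha_k\in\R$, $\lambda_k\ge0$, $\lambda_k\sigma_k<n$ and $g_k>0$. Put
\[
b_k=\frac{\alpha_k+\lambda_k(n-2+k)-(n+2m-2)}{n-\lambda_k\sigma_k},\qquad
b=\max\{0,b_0,\dots,b_{2m-1}\},
\]
\[
T(r)=\begin{cases}
\max\{r^{-nb},\,r^{-nb_0}(\log\frac5r)^{\lambda_0}\}
 &\text{if $2m=n$ and $b>0$},\\
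r^{-nb}&\text{otherwise}.
\end{cases}
\]
If $|x|^{n-2+k}g_k(x)=O\big(1+L_k(T(|x|))\big)$ as $x\to0$ for every $k$, then
\eqref{concl} holds for every $k$.
\end{thm}

\begin{proof}
Adding a multiple of $|x|^{2-n}$ to $u$ and multiples of $|x|^{2-n-k}$ to the
$g_k$, we may assume $u\ge0$. It remains to check \eqref{hyp}. Write $T=T(r)$
and $U_k=r^{n-2+k}|D^ku|$. For small $r$ we have $T(|x|)\le CT$ in $A_r$, and
so there
\[
r^{n+2m-2}(-\Delta^m u)\le C\sum_kJ_k,\qquad
J_k:=(r^{-nb_k})^{1-\lambda_k\sigma_k/n}\big(U_k+1+L_k(T)\big)^{\lambda_k}.
\]
Note that $r^{-nb_k}\le T$. If $\sigma_k>0$, then with $S=T+E_k(U_k)$,
\[
J_k\le S^{1-\lambda_k\sigma_k/n}\big(3S^{\sigma_k/n}\big)^{\lambda_k}
=3^{\lambda_k}S.
\]
If $\sigma_k=0$, then $k=0$ and $2m=n$. Where $U_0\le\log T$, the definition of
$T$ gives $J_0\le r^{-nb_0}(1+2\log T)^{\lambda_0}\le CT$. Where $U_0>\log T$,
we have $J_0\le e^{U_0}(1+2U_0)^{\lambda_0}\le Ce^{2U_0}$. Hence \eqref{hyp}
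holds.
\end{proof}

\begin{rem}\label{r5}
The only upper bound on $-\Delta^m u$ used in proving Theorem \ref{crit}(i) was
$-\Delta^m u\le f(\max\{u,K\varphi(r)\})$ in $A_r$ for small $r$. Let
$0<\lambda<1$, $\varphi(r)=r^{-(n-2)/(1-\lambda)}$ and $f(t)=e^{2t^\lambda}$.
If $0\le-\Delta^m u\le e^{u^\lambda+g^\lambda}$ with
$0\le g(x)=O(\varphi(|x|))$, then that upper bound and \eqref{C} both hold for
large $K$. So $u(x)=o(\varphi(|x|))$, which gives \cite[Theorem 5.3]{T}. The
same observation, applied to the proof of Theorem \ref{critinf}(i) below, gives
\cite[Theorem 6.1]{T}.
\end{rem}

\section{Proofs for a singularity at infinity}\label{s6}

In this section $u(x)$ and $v(y)$ are related by \eqref{kelvin}, and $R=1/r$.
Then $|y|^{2-2m}v(y)=|x|^{n-2}u(x)$. Moreover, if $u\ge0$ and
$-\Delta^m u\ge0$, then for $x\in A_r$ we have, with $\kappa=4^n$,
\begin{equation}\label{compare}
\begin{gathered}
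\kappa^{-1}r^{n-2}u\le R^{2-2m}v\le\kappa\,r^{n-2}u,\\
\kappa^{-1}r^{n+2m-2}(-\Delta^m u)\le R^2(-\Delta^m v)
\le\kappa\,r^{n+2m-2}(-\Delta^m u).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{critinf}]
(i) Use \eqref{Cinf} with $s=\max\{v,K\varphi(R)\}$. By \eqref{compare}, for
small $r$,
\[
r^{n+2m-2}(-\Delta^m u)\le\kappa E\big(K^2R^{2-2m}\varphi(R)\big)
+\kappa E(\kappa Kr^{n-2}u)\quad\text{in }A_r.
\]
Apply Theorem \ref{key} with $T(r)=E(K^2R^{2-2m}\varphi(R))$.

(ii) There are $R_j>j$ and $s_j\ge j\varphi(R_j)$ with
$R_j^2f(s_j)>E(jR_j^{2-2m}s_j)$. Hence Lemma \ref{spikes} applies to
\[
r_j=1/R_j,\qquad t_j=\kappa^{-1}R_j^2f(s_j),\qquad h_j=\kappa R_j^{2-2m}s_j.
\]
Let $v$ be the Kelvin transform of the resulting function $u$. For
$x\in\Omega_j\subset A_{r_j}$, \eqref{compare} gives $v\ge s_j$ and
$0\le-\Delta^m v\le f(s_j)\le f(v)$. Elsewhere $\Delta^m v=0$. So $v$ solves
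\eqref{global}, and $v(R_je)/\varphi(R_j)\to\infty$ along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf}]
As before, we may assume that $f$ is nondecreasing and equals $ct^\lambda$ or
$e^{ct^\lambda}$ for $t\ge1$. With $s=r^{2-2m}h$, the inequality in
\eqref{Cinf} becomes
\[
Q(r,h):=h^{-1}L\big(r^{-2}f(r^{2-2m}h)\big)\le K.
\]
This $Q$ again satisfies \eqref{Q}, now with $\beta=2+\lambda(2m-2)>0$. The
argument of Case 2, with Theorem \ref{critinf} in place of Theorem \ref{crit},
shows that $v(y)=o\big(|y|^{2m-2}H(1/|y|)\big)$ and that this bound is sharp.
The three choices of $H$ give (a), (b) and (c); for (a), note that
\[
2m-2+\frac\beta{p-\lambda}=\frac{2m(n-2)}{n-\lambda(n-2m)}.\qedhere
\]
\end{proof}

\end{document}
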